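# Regularity of ℓ-abelian complexity for all ℓ at once, and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreau, Rigo, Rowland and Vandomme proved that the 2-abelian complexities of the Thue–Morse and period-doubling words are 2-regular. We prove that their ℓ-abelian complexities are 2-regular for every ℓ, and even as functions of the two variables ℓ and n. The result extends to the paperfolding word, to two infinite families, and to all sliding block images of these words. We also give a spectral criterion for regularity over any alphabet. Finally, we construct primitive binary uniform morphisms whose fixed points have non-regular ℓ-abelian complexity for every ℓ.

## 1. Introduction

Two words are *ℓ-abelian equivalent*, written $u\sim_\ell v$, if every word of length at most $\ell$ occurs equally often in both. For an infinite word $y$ and $\ell\ge1$, let $P_y(\ell,n)$ be the number of classes of factors of length $n$. Put $P_y(0,n)=0$.

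Fix $k\ge2$. A function $f:\mathbb N^d\to\mathbb Q$ is *$k$-regular* [2] if the functions $\mathbf n\mapsto f(k^e\mathbf n+\mathbf r)$, with $e\ge0$ and $\mathbf r\in[0,k^e)^d$, span a finite-dimensional space. We call $P_y$ *jointly $k$-regular* if it is $k$-regular on $\mathbb N^2$. This implies that every $P_y(\ell,\cdot)$ is $k$-regular, and it gives one finite linear representation for all $\ell$.

### Previous results

- Parreau, Rigo, Rowland and Vandomme [14] proved that $P_y(2,\cdot)$ is 2-regular for the Thue–Morse and period-doubling words. Greinecker [10] also proved the Thue–Morse case. It was conjectured in [14] that $P_y(\ell,\cdot)$ is $k$-regular whenever $y$ is $k$-automatic.
- For $\ell=1$, regularity is known for several individual words, including the paperfolding word [13]. It is also known for fixed points of binary uniform morphisms whose second eigenvalue $|\sigma(1)|_1-|\sigma(0)|_1$ is not $\pm1$. This follows from Blanchet-Sadri, Seita and Wise [3], as noted in [1].
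- Chen, Lü and Wu [6] treated the Cantor word for each fixed $\ell$.
- Couvreur, Delacourt, Ollinger, Popoli, Shallit and Stipulanti [7] treated each fixed $\ell$ under a Pisot condition. They also proved joint regularity for uniformly factor-balanced automatic words. Both hypotheses force every $P_y(\ell,\cdot)$ to be bounded, which excludes the Thue–Morse, period-doubling and paperfolding words.
- Allouche, Rampersad, Rigo, Shallit and Stipulanti [1] recently disproved the conjecture for $\ell=1$. Their example is a binary coding of the fixed point of $a\mapsto aaa(a+1)$ over $\mathbb Z/3\mathbb Z$.

### New results

Write $x[i,j)=x_i\cdots x_{j-1}$. A *sliding block image* of $x$ is a word $y$ with $y_j=\tau(x[j,j+t))$, for some $t\ge1$ and some map $\tau$.

**Theorem A.** *Let $x$ be one of the following words.*

1. *A fixed point of a primitive binary $k$-uniform morphism whose two images differ in exactly one position.*
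2. *A fixed point of $0\mapsto w$, $1\mapsto\bar w$, where $w\in\{0,1\}^k$ begins with $0$, satisfies $|w|_0=|w|_1$, and has complement $\bar w$.*
3. *The regular paperfolding word, with $k=2$.*

*Then $P_y$ is jointly $k$-regular for every sliding block image $y$ of $x$, including $y=x$.*

The period-doubling word belongs to (1) and the Thue–Morse word to (2). So Theorem A contains the regularity results of [14] for these words and their 2-block codings, and extends them to all $\ell$ and all block lengths.

Let $x$ be a fixed point of a $k$-uniform morphism $\sigma$ on a finite alphabet $A$, with incidence matrix $M$. Let $E$ be the set of length-2 factors of $x$. Define $M_2$ on $\mathbb R^E$ by sending the basis vector $[bc]$ to the sum of the $k$ length-2 factors of $\sigma(bc)$ that start in $\sigma(b)$. Define $\partial:\mathbb R^E\to\mathbb R^A$ by $\partial[bc]=[c]-[b]$. The *cycle space* $Z=\ker\partial$ is $M_2$-invariant, because $\partial M_2[bc]=[\sigma(c)_0]-[\sigma(b)_0]$. Call a linear map *hyperbolic* if it has no eigenvalue of modulus 1.

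**Theorem B.** *Let $x$ be a fixed point of a $k$-uniform morphism $\sigma$, not necessarily primitive.*

1. *If $M$ is hyperbolic, then $P_x(1,\cdot)$ is $k$-regular.*
2. *If $M_2|_Z$ is hyperbolic, then the relation $x[i,i+n)\sim_\ell x[i',i'+n)$ is recognized by a finite automaton reading $(\ell,n,i,i')$ in base $k$, and $P_x$ is jointly $k$-regular.*
3. *The hypothesis of (2) holds if $M$ is hyperbolic and the words $\sigma(b)$ all begin with the same letter, or all end with the same letter.*

Part (2) applies to the Cantor morphism $0\mapsto000$, $1\mapsto101$, where the eigenvalues on $Z$ are 3 and 2. This strengthens [6].

A remark in [1] asks about the morphisms $a\mapsto a^r(a+1)$ on cyclic alphabets. Their eigenvalues are $r+\zeta$ with $|\zeta|=1$. By (1), their fixed points have $(r+1)$-regular abelian complexity for every $r\ge3$. In particular, the counterexample of [1] depends on its coding, and Theorem B(1) does not extend to codings. Our last theorem gives counterexamples that use no coding.

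**Theorem C.** *For every $k\ge400$ and each $\lambda\in\{1,-1\}$, there is a primitive binary $k$-uniform morphism with eigenvalues $k,\lambda$, both of whose images begin with 1, such that for its fixed point $x$ and every $\ell\ge1$, the sequence $P_x(\ell,\cdot)$ is not $k$-regular.*

Thus the conjecture of [14] fails for every $\ell$. Moreover, among binary uniform morphisms whose images share their first letter, the value of the second eigenvalue guarantees regularity exactly when it is not $\pm1$. Theorems A and C show that both behaviours occur at $\pm1$. We do not classify all morphisms with these eigenvalues.

## 2. Reduction to the scale of ℓ

A relation on $\mathbb N$ is *automatic* if a finite automaton recognizes it in base $k$. We use the following standard facts.

**(F1)** Automatic relations are closed under first-order definitions. They include addition, order, the set of powers of $k$, reduction modulo a variable power of $k$, and the predicates $y_i=b$ for $k$-automatic $y$ [4]. If $R$ is automatic, so is the relation "$K$ is a power of $k$ and $\lfloor\mathbf j/K\rfloor\in R$", since an automaton can ignore the final digits.

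**(F2)** If $R\subseteq\mathbb N^d\times\mathbb N$ is automatic with finite fibres, then $\mathbf n\mapsto\#\{i:(\mathbf n,i)\in R\}$ is $k$-regular. This is the path-counting argument of [5], which is the same for every $d$. In particular, on any automatic set of pairs $(\ell,n)$ where equivalence of factors is automatic, counting first occurrences of classes shows that $P_y$ agrees with a regular function.

**(F3)** Regular functions are those with a linear representation on base-$k$ expansions. They include automatic functions and are closed under sums, products and shifts [2].

**(F4)** Two words of the same length $n\ge\ell-1$ are $\ell$-abelian equivalent if and only if they have the same prefix of length $\ell-1$ and contain each word of length $\ell$ equally often [11, Lemma 2.3]. For $n<\ell$, equivalence is equality.

**(F5)** Fixed points of primitive morphisms are linearly recurrent. An aperiodic linearly recurrent word avoids $N$-th powers for some $N$ [8]. Linear recurrence clearly passes to sliding block images.

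Let $x=\sigma(x)$ with $\sigma$ $k$-uniform, and let $y$ be a sliding block image of $x$ with block length $t$. Put
$$V(a)=\sum_{j<a}[x_jx_{j+1}]\in\mathbb Z^E,\qquad V(a,q)=V(a+q)-V(a).$$
We express $\ell$-abelian equivalence through $V$ by desubstitution. A comparison of this kind is used in [12] to study growth rates.

Let $K=K(\ell)$ be $k^t$ times the least power of $k$ exceeding $\ell$. Then $\ell+t\le K\le k^{t+1}\ell$. For $n\ge K$, write
$$n=Kq+r,\qquad K\le r<2K.$$

**Lemma 1.** *If $N:\mathbb N\to\mathbb Q$ is $k$-regular, so is the function of $(\ell,n)$ equal to $N(q)$ for $\ell\geq 1$ and $n\ge K$, and to $0$ otherwise.*

*Proof.* The sequence $N'(j)=N(\lfloor j/k^t\rfloor-1)$, with $N(-1)=0$, is regular. Take a linear representation of $N'$ that reads the most significant digit first and allows leading zeros. On input $(\ell,n)$, apply its matrices to the digits of $n$ as long as all digits read from $\ell$ are zero. From the first nonzero digit of $\ell$ on, apply the identity. This is a linear representation of twice the dimension. ∎

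For a word $w$ and an interval $I$, let $O_w(I)$ count the occurrences of $w$ in $y$ that start in $I$.

**Lemma 2.** *Fix rationals $c_1,\dots,c_d$. For $w=y[j,j+\ell)$ and intervals $I_i$ of length at most $3K$, the equation $\sum_i c_iO_w(I_i)=0$ is an automatic relation in $\ell$, $j$ and the endpoints of the intervals.*

*Proof.* The least period $p$ of $w$ is first-order definable. Suppose two occurrences of $w$ are at distance $D$, with $0<D\le\ell/2$. Then $D$ is a period of $w$, so $p\mid D$ by the Fine–Wilf theorem. The two occurrences overlap in at least $p$ letters, so their union has period $p$.

Hence the occurrences starting in an interval of $\lceil\ell/2\rceil$ positions form an arithmetic progression of difference $p$. On such an interval, $p\,O_w$ equals either $0$ or $(\text{last start})-(\text{first start})+p$, which is definable. Each $I_i$ splits into a bounded number of intervals of at most this length. Multiply the equation by $p$ and apply (F1). ∎

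By Lemma 2 and (F4), equivalence of factors is automatic on the range $n<K$. From now on assume $n\ge K$.

The *$L$-context* of a position $a$ is the pair $(a\bmod k^L,\ x[a,a+L))$. Fix $L\ge4$. Given a factor $y[i,i+n)$, write $i=Ka+s$ with $0\le s<K$, and let $u,v$ be the contexts of $a$ and $a+q$. By (F1), the data $r,s,u,v$ are automatic functions of $(\ell,n,i)$.

Fix one position $a_u$ for each context $u$ that occurs, and one position $a_{bc}$ for each $bc\in E$. For a factor $w$ of $y$ of length $\ell$, define
$$\rho_w(bc)=O_w[Ka_{bc},Ka_{bc}+K),$$
$$B_w(u,v,s)=O_w[Ka_v,Ka_v+s+r-\ell+1)-O_w[Ka_u,Ka_u+s).$$
The length-$\ell$ factor of $y$ at $Ka+e$ is determined by $e$ and $x_ax_{a+1}$ if $e<K$, and by $e$ and $x[a,a+4)$ if $e<3K$. Therefore
$$|y[i,i+n)|_w=\rho_w\cdot V(a,q)+B_w(u,v,s).$$

Take a second factor of length $n$, with data $a',s',u',v'$, and put $\delta=V(a,q)-V(a',q)$. By (F4), the two factors are equivalent if and only if
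$$
\begin{cases}
\text{the factors of $y$ of length $\ell-1$ at $Ka_u+s$ and $Ka_{u'}+s'$ agree,}\\
\rho_w\cdot\delta+B_w(u,v,s)-B_w(u',v',s')=0\quad\text{for all factors $w$ of length $\ell$.}
\end{cases}\tag{1}
$$
By Lemma 2, **for fixed $\delta\in\mathbb Q^E$ and fixed contexts, (1) is an automatic relation in $(\ell,n,s,s')$.**

## 3. Proof of Theorem B

The next lemma separates expanding and contracting directions. This idea appears in Frougny's work on numeration [9] and in Rao and Rosenfeld's algorithm for abelian powers [15].

**Lemma 3.** *Let $U:\mathbb N\to\mathbb Z^d$, and let $N$ be an integer matrix such that $U(ka+e)-NU(a)$ depends only on $x_ax_{a+1}$ and $e$, for $0\le e<k$. Suppose $U$ stays within bounded distance of an $N$-invariant subspace on which $N$ is hyperbolic. For $\mathbf a\in\mathbb N^4$, put*
$$D(\mathbf a)=U(a_1)-U(a_2)-U(a_3)+U(a_4).$$
*Then there is a constant $C$ with*
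$$\|D(\lfloor\mathbf a/k^j\rfloor)\|\le C(1+\|D(\mathbf a)\|)\quad\text{for all }\mathbf a,j.\tag{2}$$
*Moreover, for each fixed $\delta$, the relation $D(\mathbf a)=\delta$ is automatic.*

*Proof.* Put $D_j=D(\lfloor\mathbf a/k^j\rfloor)$. Then $D_j=ND_{j+1}+O(1)$, and $D_j=0$ for large $j$. The orthogonal projections $z_j$ of $D_j$ onto the subspace satisfy $z_j=D_j+O(1)$, so $z_j=Nz_{j+1}+O(1)$.

Split $z_j=z_j^-+z_j^+$ into its contracting and expanding components. Iterating $z_j^-=Nz_{j+1}^-+O(1)$ downwards from large $j$ gives $z_j^-=O(1)$. Iterating $z_{j+1}^+=N^{-1}z_j^++O(1)$ upwards from $j=0$ gives $z_j^+=O(1+\|D_0\|)$. This proves (2).

An automaton reading $\mathbf a$ from the most significant digit stores the current value of $D$ and the length-2 factors at the four current positions. These data and the next digits determine the next data. By (2), it can reject as soon as $\|D\|>C(1+\|\delta\|)$, so finitely many states suffice. ∎

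*Proof of Theorem B.* (1) Apply Lemma 3 with $N=M$ and $U(a)$ the Parikh vector of $x[0,a)$. Abelian equivalence is the relation $D(i+n,i,i'+n,i')=0$. Now use (F2).

(2) Since $\partial V(a)=[x_a]-[x_0]$ is bounded, $V$ stays within bounded distance of $Z$. So Lemma 3 applies to $V$ and $M_2$.

Define $\pi[bc]=[b]$. Then $\pi V(a)$ is the Parikh vector of $x[0,a)$, and $\pi M_2=M\pi$. Thus $M$ is hyperbolic on $\pi Z$, and Lemma 3 applied to $\pi V$ handles $\ell=1$.

Let $\ell\ge2$ and $n\ge K$. If $x[i,i+n)\sim_\ell x[i',i'+n)$, then $V(i,n)-V(i',n)=O(1)$. Apply (2) with $k^j=K$. Since $\lfloor(i+n)/K\rfloor-(a+q)\in\{1,2\}$, and likewise for $i'$, the vector $\delta=V(a,q)-V(a',q)$ lies in a fixed finite set, independent of $\ell$.

For each member of this set, the assertion that $\delta$ equals it is automatic in $(\ell,n,i,i')$, by Lemma 3 and (F1). Equivalence is therefore a finite disjunction, over $\delta$ and the contexts, of automatic conditions (1). Joint regularity follows from (F2).

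(3) In either case, $M_2[bc]=F(b)+G(c)$ for some vector-valued functions $F,G$. If $z\in Z$ and $\pi z=0$, then all the sums $\sum_cz_{bc}$ and $\sum_bz_{bc}$ vanish, so $M_2z=0$. Hence $\pi$ maps each complex eigenvector of $M_2|_Z$ with nonzero eigenvalue to an eigenvector of $M$ with the same eigenvalue. ∎

## 4. A criterion allowing an eigenvalue ±1

Call a function of $a$ *local* if it depends only on the $L$-context of $a$, for some $L$. Given $h:\mathbb N\to\mathbb Z$, put
$$H(q)=\{h(a+q)-h(a):a\ge0\},\qquad W(q)=\max H(q)-\min H(q).$$
Let $H_{uv}(q)$ be the subset obtained from those $a$ for which $a$ and $a+q$ have contexts $u$ and $v$. We call $h$ a *height* for $x$ if the following hold.

- **(H1)** The function $h(a+1)-h(a)$ is local, and so is $h(ka)-\varepsilon h(a)-\beta a$ for some $\varepsilon=\pm1$ and $\beta\in\mathbb Q$.
- **(H2)** The function $V(a)-a\mu-h(a)\nu$ is local for some $\mu,\nu\in\mathbb Q^E$.
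- **(H3)** For every $L$ there is $C$ with the following property, for all $q$ and all $L$-contexts $u,v$. If $z\in H_{uv}(q)$, then $H_{uv}(q)$ contains every integer $z'\equiv z\pmod2$ in $[\min H(q)+C,\ \max H(q)-C]$.

**Proposition 4.** *If $\sigma$ is primitive and $x$ has a height, then $P_y$ is jointly $k$-regular for every sliding block image $y$ of $x$.*

Fix $L\ge4$ large enough for the local functions in (H1) and (H2), and take $C$ from (H3). Define
$$\omega_q(z)=\{(u,v):z\in H_{uv}(q)\}.$$
A *pattern* is a tuple $\Pi=(\Pi_0,\dots,\Pi_R)$ of sets of context pairs, with $\Pi_R\ne\emptyset$. Let $N_\Pi(q)$ count the integers $z$ with $(\omega_q(z-R),\dots,\omega_q(z))=\Pi$.

**Lemma 5.** *Each $N_\Pi$ is $k$-regular.*

*Proof.* **A local rule.** For $0\le e\le2k-2$, the context $u$ of $a$ determines the context of $ka+e$, because $e+L\le kL$. By (H1), there is a function $\eta$ with
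$$h(ka+e)=\varepsilon h(a)+\beta a+\eta(u,e).$$
Suppose $[a,a+q)$ has end contexts $(u,v)$ and height difference $z$. For $0\le d,e<k$, the interval of length $kq+d$ starting at $ka+e$ has end contexts determined by $u,v,d,e$. Its height difference is an integer, so it equals
$$\varepsilon z+\lfloor\beta q\rfloor+\lceil\eta(v,e+d)-\eta(u,e)\rceil.\tag{3}$$
Every interval of length $kq+d$ arises in this way.

So, up to a translation and (if $\varepsilon=-1$) a reflection, $\omega_{kq+d}$ is obtained from $\omega_q$ by a rule depending only on $d$. Each pair $(u,v)$ present at $z$ produces $k$ prescribed pairs, at prescribed bounded offsets from $z$.

**The width cannot drop much.** By (H3), every nonempty $H_{uv}(q)$ has diameter at least $W(q)-C'$, where $C'=2C+2$. Applying (3) repeatedly with $e=0$ embeds this set isometrically in $H(k^jq+r)$. Hence
$$W(k^jq+r)\ge W(q)-C'\qquad(j\ge0,\ 0\le r<k^j).\tag{4}$$

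**A finite automaton.** Let $\Omega_q$ be the word listing $\omega_q(z)$ for $\min H(q)\le z\le\max H(q)$. By (H3), it has period 2 outside its first and last $C$ letters.

Choose $T$ large compared with $C$, $R$ and the offsets in (3). Call $q$ *wide* if $W(\lfloor q/k^j\rfloor)\ge T+C'$ for some $j\ge0$. If $q$ is wide, then every $kq+d$ is wide, and $W(q)\ge T$ by (4). Define the *state* of $q$ as follows.

- If $q$ is not wide, its state is the whole word $\Omega_q$.
- If $q$ is wide, its state records this fact, the first and last $C+2$ letters of $\Omega_q$, and $W(q)\bmod2$.

There are finitely many states. We claim that the state of $q$ and the digit $d$ determine both the state of $kq+d$ and the difference $W(kq+d)-W(q)$.

If $q$ is not wide, the rule gives all of $\Omega_{kq+d}$, and $kq+d$ is wide exactly when $W(kq+d)\ge T+C'$. If $q$ is wide, periodicity recovers the first and last $T-C$ letters of $\Omega_q$. The rule has bounded range, and every pair produces at least one pair. So these letters determine how far each end moves, and they determine the $C+2$ letters at each new end. This proves the claim.

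The state is therefore automatic. The span of $W$ and the indicator functions of the states is closed under the substitutions $q\mapsto kq+d$, so $W$ is regular.

Finally, two wide words with the same state differ only in the number of repetitions of the central period. Each further repetition adds a fixed number of occurrences of $\Pi$. Thus $N_\Pi(q)=c(q)W(q)+c'(q)$, where $c$ and $c'$ depend only on the state. Apply (F3). ∎

*Proof of Proposition 4.* The word $y$ is uniformly recurrent, so it is either periodic or not eventually periodic.

Suppose $y$ has period $p$. For $\ell>p$, equivalence of factors is equality. For each $\ell\le p$ and $n\ge\ell$, equivalence depends only on the residues modulo $p$ of $n$ and the two starting positions. So equivalence is automatic, and (F2) applies.

Now suppose $y$ is aperiodic. By (F5), distinct occurrences of a word of length $\ell$ are at distance at least $\ell/N$, for a constant $N$. The integers $\rho_w(bc)$ and $B_w(u,v,s)$ are therefore bounded independently of $\ell$ and $w$.

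Assign to $y[i,i+n)$ the *type* $(z,u,v,s)$, where $z=h(a+q)-h(a)$. The types that occur are exactly those with $(u,v)\in\omega_q(z)$ and $0\le s<K$. If $\gamma$ is the local function in (H2), the vector $\delta$ in (1) is
$$\delta=(z-z')\nu+\gamma(v)-\gamma(u)-\gamma(v')+\gamma(u').\tag{5}$$
So, for given $(\ell,n)$, equivalence depends only on the types.

Call $\ell$ *active* if $\rho_w\cdot\nu\ne0$ for some factor $w$ of length $\ell$. By Lemma 2, the active $\ell$ form an automatic set.

If $\ell$ is inactive, the term $(z-z')\nu$ contributes nothing to (1). Equivalence is then automatic. So (F2) handles the inactive $\ell$, as well as the range $n<K$.

If $\ell$ is active, some $|\rho_w\cdot\nu|$ is at least the reciprocal of a common denominator of the entries of $\nu$. By (1) and (5), equivalent types satisfy $|z-z'|\le R$, for a constant $R$ independent of $\ell$ and $n$.

Order the types lexicographically, comparing $z$ first, and count those that are least in their class. To decide whether $(z,u,v,s)$ is least, we need only test types with $z-R\le z'\le z$. The pattern $\Pi=(\omega_q(z-R),\dots,\omega_q(z))$ tells us which of these occur. For fixed $\Pi,u,v$, being least is thus a first-order combination of finitely many relations (1), and so it is automatic in $(\ell,n,s)$.

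Let $F_\Pi(\ell,n)$ count the triples $(u,v,s)$, with $(u,v)\in\Pi_R$ and $s<K$, that satisfy this condition. It is regular by (F2). For active $\ell$ and $n\ge K$,
$$P_y(\ell,n)=\sum_\Pi N_\Pi(q)\,F_\Pi(\ell,n).$$
The sum runs over the finitely many patterns of length $R+1$, so it is regular by Lemmas 1 and 5. The three ranges of $(\ell,n)$ are automatic, so (F3) combines them. ∎

## 5. Proof of Theorem A

We construct a height in each case. It will always count the 1s in the prefixes of a uniformly recurrent binary word $f$. For the Thue–Morse word, this is the statistic used in [14].

Call a set $I\subseteq\mathbb N$ *full for $q$* if $\{h(a+q)-h(a):a\in I\}$ contains at least $W(q)-O(1)$ consecutive integers. Implied constants may depend on $L$ and on the fixed exponent $J$ below, but never on $q$. To prove (H3), it suffices to show that every nonempty set of positions $a$ with prescribed contexts at $a$ and $a+q$ is full. We use two observations.

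**Sliding.** The sequence $a\mapsto h(a+q)-h(a)$ has steps $f_{a+q}-f_a$. It takes its maximum and its minimum infinitely often, so it crosses every intermediate level in both directions. Hence $\mathbb N$ and the two *sliding sets*
$$\{a:f_a=0,\ f_{a+q}=1\},\qquad\{a:f_a=1,\ f_{a+q}=0\}$$
are full.

**Lifting.** Fix $J$. Let $0\le e<k^J$, and write $e+q=k^Jq'+e'$ with $0\le e'<k^J$. Every interval of length $q$ has its ends within $O(1)$ of those of some interval $[k^Ja',k^J(a'+q'))$. So (H1) gives $W(q)\le W(q')+O(1)$.

Consequently, if $I'$ is full for $q'$, then $k^JI'+e$ is full for $q$, provided that
$$h(a+q)-h(a)=\varepsilon^J\bigl(h(a'+q')-h(a')\bigr)+\text{const}\qquad(a=k^Ja'+e,\ a'\in I').\tag{6}$$

### Case (1)

Moving the common suffix of $\sigma(0)$ and $\sigma(1)$ to the front gives a conjugate morphism. Conjugate primitive morphisms have the same factors. So we may assume $\sigma(b)=p\,\phi(b)$, where $|p|=k-1$ and $\phi$ permutes $\{0,1\}$.

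Take $f=x$. Then $h(ka)=\varepsilon h(a)+|\sigma(0)|_1a$ with $\varepsilon=\phi(1)-\phi(0)$, which gives (H1).

Both images start with the same letter. So $V(ka)$ is linear in the Parikh vector $(a-h(a),h(a))$, and hence linear in $(ka,h(ka))$. Moving from any position to the next multiple of $k$ changes $V$ and $h$ by local amounts. This gives (H2).

The words $\sigma^J(0)$ and $\sigma^J(1)$ differ only in their last letter, so (6) holds for every $I'$. For $J=L$, the $L$-context of $k^Ja'+e$ is determined by $e$ and $x_{a'}$. By lifting, it suffices to prove that every nonempty set
$$I_{bc}(q)=\{a:x_a=b,\ x_{a+q}=c\}$$
is full. For $b\ne c$ this is sliding. For $b=c$, use lifting with $J=2$.

*Suppose $k^2\mid q$.* By primitivity, the common prefix $\sigma(p)p$ of $\sigma^2(0)$ and $\sigma^2(1)$ contains both letters. If it has $b$ in position $e$, then $I_{bb}(q)$ contains the full set $k^2\mathbb N+e$.

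*Suppose $k^2\nmid q$.* Let $e$ be the residue modulo $k^2$ of some member of $I_{bb}(q)$. Since $e\ne e'$, at most one of $e,e'$ equals $k^2-1$. So whether $k^2a'+e\in I_{bb}(q)$ depends on at most one of the letters $x_{a'},x_{a'+q'}$. It follows that $I_{bb}(q)$ contains $k^2I'+e$ for one of the two sliding sets $I'$ for $q'$.

This proves (H3), even without the parity restriction.

### Case (2)

Put $f_a=x_a+x_{a+1}\bmod2$. Since $x_{ka+d}\equiv x_a+w_d$, we have, modulo 2,
$$f_{ka+d}\equiv w_d+w_{d+1}\quad(d<k-1),\qquad f_{ka+k-1}\equiv f_a+w_{k-1}.$$
So $f$ is fixed by a morphism $b\mapsto p\,\phi(b)$. The word $p$ contains a 1. If it contains no 0, then $w=(01)^{k/2}$ and $\phi$ swaps the letters. In either case this morphism is primitive, and Case (1) applies to $f$. Let $h$ be the height of $f$. Then (H1) holds for $x$ as well.

The coordinates of $V(a)$ sum to $a$ and satisfy
$$V_{01}+V_{10}=h(a),\qquad V_{01}-V_{10}=x_a-x_0.$$
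The function $V_{10}+V_{11}-a/2$ vanishes at multiples of $k$, so it is local. These four relations give (H2).

For (H3), let $a_0$ realize contexts $(u,v)$ and height difference $z$. Let $z'\equiv z\pmod2$ lie in the interval in (H3), with $C$ taken from Case (1) for $f$. By Case (1), $z'$ is realized by some $a$ such that the $f$-contexts at $a,a+q$ equal those at $a_0,a_0+q$.

Since $x_{a+q}-x_a\equiv z'\equiv z\pmod2$, the $x$-contexts at $a,a+q$ are either $(u,v)$, or $(u,v)$ with both words complemented. In the second case, choose $c$ with $x_c\ne x_0$ and replace $a$ by $a+ck^j$ for a large $j$. This complements both words and preserves the residues and the height difference.

### Case (3)

The paperfolding word $f$ satisfies $f_{2a}=1-(a\bmod2)$ and $f_{2a+1}=f_a$. It is a coding of the word $x_a=(a\bmod2,f_a)$, which is fixed by the primitive morphism $(e,b)\mapsto(0,1-e)(1,b)$. We show that $h(a)=|f[0,a)|_1$ is a height for this $x$.

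We have
$$h(2a+e)=h(a)+\lceil(a+e)/2\rceil\qquad(e=0,1),\tag{7}$$
which gives (H1).

The length-2 factors of $x$ at $2j$ and $2j+1$ are determined by $x_j$. So $V(2a)$ is linear in the Parikh vector of $x[0,a)$. Up to functions of $a\bmod4$, the counts of $(0,0),(0,1),(1,1),(1,0)$ in this prefix are
$$a/4,\qquad a/4,\qquad h(a)-a/4,\qquad 3a/4-h(a).$$
With (7), this gives (H2) at even positions. Moving one step to the right gives it at odd positions.

*Every residue class modulo a fixed power of 2 is full.* For $J=1$, equation (7) shows that the last term in (6) is
$$\lceil(a'+q'+e')/2\rceil-\lceil(a'+e)/2\rceil.$$
It depends on $a'$ only through its parity. Lifting is therefore valid whenever $I'$ lies in one parity class, and by iteration this holds for every fixed $J$.

Since $q'+e'-e=q-q'$, the displayed term is constant on all of $\mathbb N$ if $q'\equiv q\pmod2$. If $q$ is odd or $4\mid q$, some $e\in\{0,1\}$ gives $q'\equiv q\pmod 2$, and then $2\mathbb N+e$ is full. If $q\equiv2\pmod4$, then $q'$ is odd, and we lift a parity class that is full for $q'$. So for every $q$, some parity class is full. Lifting such a class through $J$ levels shows that every class modulo $2^J$ is full.

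*Contexts.* If $j\not\equiv-1\pmod{2^J}$, then $x_j$ is determined by $j\bmod2^{J+1}$. Also $f_{2^Ja'+2^J-1}=f_{a'}$. So for $J=L$, the $L$-context of $2^Ja'+e$ is determined by $e$ and $x_{a'}$. For letters $b,c$ of $x$, the set $I_{bc}(q)$ lies in one parity class. By lifting, it again suffices to show that each nonempty $I_{bc}(q)$ is full.

*Suppose $8\mid q$.* The word $x$ is constant on each of the classes $0,2,1,5$ modulo 8, and these classes carry all four letters. So each $I_{bb}(q)$ is full. The inequality $x_a\ne x_{a+q}$ forces $a$ to be odd. Hence a nonempty $I_{bc}(q)$ with $b\ne c$ is a sliding set.

*Suppose $8\nmid q$,* and take $a\in I_{bc}(q)$. At most one of $a,a+q$ is $7$ modulo 8, and the letter at a position that is not $7$ modulo 8 is determined by its residue modulo 16. Each of the classes $7,15$ modulo 16 contains a class modulo 64 on which $f=1$ (namely $7,15$) and one on which $f=0$ (namely $23,47$). So $I_{bc}(q)$ contains a whole class modulo 64, and it is full.

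This proves (H3). Proposition 4 now gives Theorem A in all three cases. ∎

## 6. Proof of Theorem C

The construction is modelled on a familiar feature of max-plus automata: the maximum of two competing additive costs need not be additive.

### The morphism

Let $m=8-\lambda\in\{7,9\}$ and $\alpha=\lfloor k/2\rfloor-6$. Put
$$S_0=\{\lfloor jk/m\rfloor:0\le j<m\},\qquad S_1=\{0\}\cup\{\alpha,\alpha+2,\dots,\alpha+12\}.$$
Let $\sigma(b)$ be the binary word of length $k$ with 1s exactly at the positions in $S_b$. Both images begin with $10$. So $\sigma$ is primitive and has a fixed point $x=\sigma^\omega(1)$. Its eigenvalues are $k$ and $|S_1|-|S_0|=\lambda$.

Distinct elements of $S_0$ are at cyclic distance at least 44. Since $m$ is odd and $k/(2m)>22$, the interval $[\alpha,\alpha+12]$ is at distance at least 15 from $S_0$. Hence:

**(S)** If $e,e'\in S_0\cup S_1$ and $e'-e\equiv11,12$ or $13\pmod k$, then $(e,e')=(\alpha,\alpha+12)$. Neither of these two positions is in $S_0$.

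Let $h(a)=|x[0,a)|_1$ and $\theta=m/(k-\lambda)<0.023$. Define
$$g(a)=\lambda\bigl(h(a)-\theta a\bigr),\qquad p_b(e)=|S_b\cap[0,e)|-\theta e.$$
Since $h(ka)=\lambda h(a)+ma$, we have
$$g(ka+e)=\lambda g(a)+\lambda p_{x_a}(e)\qquad(0\le e<k).\tag{8}$$

We have $|S_0\cap[0,e)|=\lceil em/k\rceil$ and $m/k-\theta=-\lambda\theta/k$. So any two values of $p_0$ differ by less than $1+\theta$. As $e$ increases, $p_1-p_0$ decreases from 0 to $-(m-1)/2$, increases to $8-(m+1)/2$, and then decreases to $\lambda$. So $|p_1-p_0|\le4$. It follows that
$$|p_c(e')-p_b(e)|\le5.1\quad\text{if }(b,c)\ne(1,1),\qquad \gamma:=p_1(\alpha+12)-p_1(\alpha)=6-12\theta>5.7.\tag{9}$$

Put $G^\pm(n)=\max_i\pm\bigl(g(i+n)-g(i)\bigr)$. With $W$ defined from $h$ as in Section 4, we have $W=G^++G^-$. By (8), $g(a)=O(\log a)$. Averaging over many consecutive intervals of length $n$ therefore gives $G^\pm(n)\ge0$.

**Lemma 6.** *There is no $k$-regular sequence $F$ with $F-W$ bounded.*

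*Proof.* For $s\ge0$ and even $t\ge0$, put
$$n(s,t)=12k^{s+t}+\sum_{j<s+t}d_jk^j,\qquad d_j=\begin{cases}12\lambda^{j+1}&\text{if }j<t,\\-12\lambda^{j+1}&\text{if }j\ge t.\end{cases}$$
Then $n(s,t)=k^tq_s+r_t$, where $q_s=n(s,0)$ and $r_t=\sum_{j<t}d_jk^j$. For $t>0$ the top digit $d_{t-1}$ is $12$, so $0\le r_t<k^t$.

**Step 1.** We show that, uniformly in $s$ and $t$,
$$\gamma(t-s)-O(1)\le G^+(n(s,t))\le\max\{\gamma(t-s),\ 5.1(s+t)\}+O(1).\tag{10}$$

Let $N=s+t$ and $n=n(s,t)$, and fix $i$. Put $a_j=\lfloor i/k^j\rfloor$ and $b_j=\lfloor(i+n)/k^j\rfloor$. Let $e_j,e_j'$ be their residues modulo $k$. Since $|\sum_{l<j}d_lk^l|<k^j$, we have $|b_N-a_N|\le13$. For the same reason, $e_j'-e_j$ is congruent modulo $k$ to $d_j-1$, $d_j$ or $d_j+1$ for each $j<N$. By (8),
$$g(i+n)-g(i)=\sum_{j<N}\lambda^{j+1}\Bigl(p_{x_{b_{j+1}}}(e_j')-p_{x_{a_{j+1}}}(e_j)\Bigr)+O(1).$$

Call level $j$ *marked* if $x_{a_j}=x_{b_j}=1$. Suppose $j<N$ is marked. By (S), the pair $(e_j,e_j')$ is $(\alpha,\alpha+12)$ if $d_j=12$ and $(\alpha+12,\alpha)$ if $d_j=-12$, and level $j+1$ is also marked. The $j$-th summand is then $\gamma$ for $j<t$ and $-\gamma$ for $j\ge t$.

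So the marked levels below $N$ form an interval $[J,N)$, possibly empty. By (9), each summand with $j\le J-2$ is at most $5.1$. The summand with $j=J-1$, if present, is $O(1)$.

If $J\ge t$, the total is at most $5.1(s+t)+O(1)$. If $J<t$, it is at most
$$5.1J+\gamma(t-J)-\gamma s+O(1)\le\gamma(t-s)+O(1).$$
For the lower bound, start from $(a_N,b_N)=(\alpha,\alpha+12)$ and append the digit pairs just described. This produces an interval of length $n$ with every level marked.

**Step 2.** Let
$$\mathcal T(q)=\{(\kappa,x_a,x_{a+q+\kappa}):a\ge0,\ \kappa\in\{0,1\}\}.$$
If $\mathcal T(q)=\mathcal T(q')$, $t$ is even and $0\le r<k^t$, then
$$G^\pm(k^tq+r)\le G^\pm(k^tq'+r)+G^\pm(q)+G^\mp(q')+2.\tag{11}$$

To see this, take an interval of length $k^tq+r$ starting at $k^ta+e$, with $0\le e<k^t$. Put $\kappa=\lfloor(e+r)/k^t\rfloor$. By (8), its $g$-difference is $g(a+q+\kappa)-g(a)$ plus a term depending only on $t,e,r,x_a,x_{a+q+\kappa}$. Choose $a'$ giving the same triple in $\mathcal T(q')$. The interval of length $k^tq'+r$ starting at $k^ta'+e$ has the same extra term. Since $|g(a+1)-g(a)|\le1$, inequality (11) follows.

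**Step 3.** Choose an infinite set $\mathcal S$ on which $\mathcal T(q_s)$ is constant, and fix $s_0\in\mathcal S$. For $s\in\mathcal S$ and even $t$, put
$$X(s,t)=W(n(s,t))-W(n(s_0,t))-W(q_s).$$
For fixed $s$, this is bounded in $t$, by (11) applied in both directions. For fixed $t$, it is bounded in $s$, because (8) gives $W(k^tq+r_t)=W(q)+O_t(1)$.

On the other hand, use (11) for $G^-$, then $G^+(q_s)\ge0$, and then (10). This gives
$$X(s,t)\le G^+(n(s,t))-G^+(n(s_0,t))+O(1)\le\max\{-\gamma s,\ 5.1(s+t)-\gamma t\}+O(1).$$
So $X(s,10s)\le-0.9s+O(1)$, and $X$ is unbounded.

Suppose $F$ is regular and $F-W$ is bounded. Define $Y$ from $F$ as $X$ was defined from $W$. The sequences $q\mapsto F(k^tq+r_t)$ span a finite-dimensional space, so the array $Y$ has finite rank. Choosing a maximal invertible minor, we can write
$$Y(s,t)=\sum_{i,j}c_{ij}\,Y(s,t_j)\,Y(s_i,t)$$
with finitely many constants $c_{ij}$. Each row and each column of $Y$ is bounded, so $Y$ is bounded. Then $X$ is bounded too, a contradiction. ∎

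**Lemma 7.** *For each $\ell\ge1$, there are a power $K\ge\ell$ of $k$ and an integer $c_\ell\ge1$ such that*
$$P_x(\ell,\ Kkq+\ell-1)=c_\ell W(q)+O_\ell(1).$$

*Proof.* First, all four sets $I_{bc}(kq)=\{a:x_a=b,\ x_{a+kq}=c\}$ are full in the sense of Section 5. For $b\ne c$ this is sliding. Both images begin with $10$, so $I_{11}(kq)\supseteq k\mathbb N$ and $I_{00}(kq)\supseteq k\mathbb N+1$. On each of these progressions, the height differences form the interval $\lambda H(q)+mq$. Since $W(kq)=W(q)+O(1)$, both sets are full.

Take $K=k^j$ with $k^{j-1}\ge\ell$. Both words $\sigma^j(b)$ begin with $\sigma^{j-1}(1)$. So for $0\le e<K$, the length-$\ell$ factor at $Ka+e$ depends only on $x_a$ and $e$.

Let $\rho(b,e)$ be the vector counting the length-$\ell$ factors that start in $[Ka,Ka+e)$ when $x_a=b$. Put $\nu=\rho(1,K)-\rho(0,K)$. Its coordinates at words beginning with 1 sum to $\lambda^j$, so $\nu\ne0$.

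Consider the factor of length $Kkq+\ell-1$ at $Ka+e$. Put $b=x_a$, $c=x_{a+kq}$ and $z=h(a+kq)-h(a)$. Its prefix of length $\ell-1$ depends only on $(b,e)$, and its vector of length-$\ell$ factor counts is
$$kq\,\rho(0,K)+z\nu+\rho(c,e)-\rho(b,e).$$

Group the $4K$ triples $(b,c,e)$ by this prefix and by the class of $\rho(c,e)-\rho(b,e)$ modulo $\mathbb Z\nu$. Let $c_\ell$ be the number of groups. It does not depend on $q$.

By (F4), factors from different groups are inequivalent. Within a group, the equivalence classes correspond to the elements of a union of the sets of possible values of $z$, each shifted by an integer independent of $q$. By fullness, each of these sets is the interval $H(kq)$ with $O(1)$ elements removed. So each group contributes $W(q)+O_\ell(1)$ classes. ∎

If $P_x(\ell,\cdot)$ were $k$-regular, then $q\mapsto c_\ell^{-1}P_x(\ell,Kkq+\ell-1)$ would be $k$-regular. By Lemma 7 it would be within bounded distance of $W$, contradicting Lemma 6. This proves Theorem C. ∎

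## References

1. J.-P. Allouche, N. Rampersad, M. Rigo, J. Shallit, M. Stipulanti, *An example of an automatic sequence with non-regular abelian complexity*, arXiv:2610.03837 (2026).
2. J.-P. Allouche, J. Shallit, *The ring of k-regular sequences*, Theoret. Comput. Sci. 98 (1992).
3. F. Blanchet-Sadri, D. Seita, D. Wise, *Computing abelian complexity of binary uniform morphic words*, Theoret. Comput. Sci. 640 (2016).
4. V. Bruyère, G. Hansel, C. Michaux, R. Villemaire, *Logic and p-recognizable sets of integers*, Bull. Belg. Math. Soc. 1 (1994).
5. É. Charlier, N. Rampersad, J. Shallit, *Enumeration and decidable properties of automatic sequences*, Internat. J. Found. Comput. Sci. 23 (2012).
6. J. Chen, X. Lü, W. Wu, *On the k-abelian complexity of the Cantor sequence*, arXiv:1703.04063.
7. J.-M. Couvreur, M. Delacourt, N. Ollinger, P. Popoli, J. Shallit, M. Stipulanti, *Effective computation of generalized abelian complexity for Pisot type substitutive sequences*, arXiv:2504.13584.
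8. F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999).
9. C. Frougny, *Representations of numbers and finite automata*, Math. Systems Theory 25 (1992).
10. F. Greinecker, *On the 2-abelian complexity of the Thue–Morse word*, arXiv:1404.3906.
11. J. Karhumäki, A. Saarela, L. Q. Zamboni, *On a generalization of Abelian equivalence and complexity of infinite words*, arXiv:1301.5104.
12. J. Karhumäki, A. Saarela, L. Q. Zamboni, *Variations of the Morse–Hedlund theorem for k-abelian equivalence*, Acta Cybernet. 23 (2017).
13. B. Madill, N. Rampersad, *The abelian complexity of the paperfolding word*, arXiv:1208.2856.
14. A. Parreau, M. Rigo, E. Rowland, É. Vandomme, *A new approach to the 2-regularity of the ℓ-abelian complexity of 2-automatic sequences*, Electron. J. Combin. 22(1) (2015); arXiv:1405.3532.
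15. M. Rao, M. Rosenfeld, *Avoiding two consecutive blocks of same size and same sum over ℤ²*, arXiv:1511.05875.
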